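\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{invariant}[theorem]{Invariant}

\newcommand{\eps}{\varepsilon}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\ins}{\mathsf{insert}}
\newcommand{\del}{\mathsf{delete}}
\newcommand{\query}{\mathsf{query}}
\newcommand{\find}{\mathsf{find}}
\newcommand{\add}{\mathsf{add}}
\newcommand{\remove}{\mathsf{remove}}
\newcommand{\etal}{\textit{et al.}}

\begin{document}
\title{Fully-Dynamic Space-Efficient Dictionaries and Filters:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bercea and Even proved that a set or a random multiset of at most $n$
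elements from a universe of size $u$ can be maintained in
$(1+o(1))\,n\log(u/n)+O(n)$ bits so that, with high probability, every
insertion, deletion and query makes at most $4\log(u/n)/w+O(1)$ accesses to
$w$-bit words. We give a short, self-contained proof, valid for all
$u\geq n$ and all $w=\Omega(\log n)$. It rests on two observations about
bins of expected load roughly $\log^{3/5}n$:
\begin{enumerate}
\item Even the heaviest bin is small enough to be searched with one
deterministic decision tree that is read in its entirety.
\item Overloaded bins are so rare that each can borrow a private spare,
large enough for the heaviest bin, from a pool shared with its neighbors.
\end{enumerate}
The probabilistic analysis consists of two applications of Chernoff's bound.
\end{abstract}

\section{Introduction}
The subject of this paper is the storage of a changing dataset of at most
$n$ elements from a universe $\UU$ of size $u$. A \emph{dictionary} answers
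membership queries about the dataset exactly. A \emph{filter} must accept
every member, but may accept a non-member with probability $\eps$. Either
one is \emph{fully-dynamic} if elements can be both inserted and deleted.
Counting arguments show that about $n\log(u/n)$ and $n\log(1/\eps)$ bits are
needed, respectively~\cite{carter}.\footnote{We write $\log$ for the binary
logarithm and $\ln$ for the natural one.} A design is
\emph{space-efficient} if it meets this bound up to a factor of $1+o(1)$ and
an additional $O(n)$ bits.

Bercea and Even~\cite{BE19} constructed a space-efficient fully-dynamic
dictionary with worst-case guarantees that handles \emph{random multisets}
as well as sets, and they derived a filter from it. Their design has a dense
case and a sparse case. Between them, the two cases use four kinds of small
dictionaries, a second level of hashing threaded with doubly linked lists,
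and variable-length adaptive remainders, whose total length is bounded by a
lemma of Bender~\etal~\cite{broom}. We prove the same theorem without this
machinery and without using any other dictionary as a black box.

\subsection{Our Contributions}
\paragraph{Dictionary for Sets and Random Multisets.}
We call our construction the \emph{Lending Dictionary}. Its memory is
allocated in advance, and it \emph{overflows} if an insertion finds no room.

\begin{theorem}\label{thm:dict}
Fix an integer $c\geq 1$ and let $n$ be sufficiently large. For every
$u\geq n$ and every word length $w=\Omega(\log n)$, the Lending Dictionary
maintains a set or a random multiset of at most $n$ elements of $\UU$ as
follows.
(1)~In a sequence of at most $n^c$ operations, it overflows with probability
at most $n^{-c}$.
(2)~Until it overflows, it performs each query, insertion and deletion
correctly with at most
\[
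(3+o(1))\cdot\frac{\log(u/n)}{w}+O(1)\;\leq\;4\cdot\frac{\log(u/n)}{w}+O(1)
\]
memory accesses.
(3)~It occupies at most $(1+o(1))\cdot n\,(\log(u/n)+3)$ bits.
\end{theorem}

This is Theorem~1 of~\cite{BE19} in its full range of parameters. Both
$o(1)$ terms are $O(\log\log n/\log^{1/5}n)$, uniformly in $u$ and $w$. The
contribution is the proof. Its parameters are chosen to keep the
calculations short, and we make no claim about practical values of $n$.

\paragraph{Filter.}
The filter of~\cite[Theorem~2]{BE19} follows by the usual reduction.

\begin{theorem}\label{thm:filter}
Let $c$, $n$ and $w$ be as above, and let $\eps\in(0,1)$. There is a
fully-dynamic filter for sets of at most $n$ elements that satisfies
guarantees (1)--(3) of Theorem~\ref{thm:dict} with $u=\lceil n/\eps\rceil$,
and in which each query is a false positive with probability at most $\eps$.
In particular, it occupies $(1+o(1))\,n\log(1/\eps)+O(n)$ bits and makes at
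most $4\log(1/\eps)/w+O(1)$ memory accesses per operation.
\end{theorem}

\subsection{Our Model}
We work in the model of~\cite{BE19}.

\paragraph{Memory Access Model.}
The cost of an operation is the number of $w$-bit words of the data
structure that it reads or writes. Thus, reading or writing a contiguous
field of $L$ bits costs $L/w+O(1)$, whatever its alignment. An operation may
hold a constant number of elements and words while it runs. Computation on
them is not charged. Appendix~\ref{app:time} bounds it separately.

\paragraph{Hash Functions.}
Fully random functions and permutations are available, and their space is
not counted. The dictionary uses one random permutation of $\UU$, and the
filter adds one random function.

\paragraph{Success Probability.}
The input does not depend on these random choices. For sets, probabilities
refer to these choices alone. For random multisets, they also refer to the
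input.

\subsection{Main Ideas and Techniques}
\subsubsection{Relevant Techniques and Issues}
\paragraph{Bins and Spares.}
A standard plan is to permute the universe at random and cut it into
intervals called \emph{bins}. Within a bin, only the offset of an element is
recorded; this is quotienting~\cite{knuth}. Each bin gets room for slightly
more than its expected load, and the surplus goes to a
\emph{spare}~\cite{ANS10,DMPP}. In~\cite{BE19}, a group of consecutive bins,
called a \emph{crate}, shares one spare, and a bin may use the spare only
while its own room is full. We keep the crates and this rule.

\paragraph{Two Difficulties.}
First, a shared spare is itself a worst-case dictionary for multisets, with
its own hashing and its own analysis. It must also hand elements back to
their bins after deletions. Second, when $u/n$ is large, a bin is too long
to be read, so a search must be directed to $O(1)$ of its elements.

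\subsubsection{Our Techniques}
\paragraph{Private Spares.}
We never let two bins share a spare. A crate owns a few spares and lends one
to each overloaded bin for as long as the overload lasts. The list of loans
fits in a word. Since everything in a spare belongs to the same bin, any of
its elements can fill the vacancy left by a deletion. No second hash
function and no linked lists are needed.

\paragraph{Small Bins.}
The expected load of a bin is about $\log^{3/5}n$. This is large enough to
make overloaded bins rare, and small enough that the \emph{maximum} load is
$O(\log n/\log\log n)$. We can therefore spend $\Theta(\log\log n)$ bits per
element on a search tree and still read the whole tree of any bin. The tree
is deterministic, so there are no fingerprint lengths or collisions to
analyze. The distinction between dense and sparse universes survives only as
a choice between two encodings of a bin.

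\paragraph{Origin of the Components.}
Both encodings are known. One represents a bin by its number in an
enumeration, as Arbitman~\etal~\cite{ANS10} do. The other is an unordered
variant of Morrison's Patricia trie~\cite{morrison}. Searching such a trie
first and comparing with a single key afterwards is the method
of~\cite{AFK,FG}. P\u{a}tra\c{s}cu and Thorup~\cite{PT} keep a packed trie
over an unsorted array of keys, and the query routers of~\cite{BFKKL} play a
similar role inside hash tables. Attaching an overflow block to a full
bucket is classical~\cite[Sec.~6.4]{knuth}. What is new, to our knowledge,
is the observation that these pieces alone, at this bin size, yield the
whole theorem.

\subsection{Related Work}
\paragraph{Dictionaries.}
For sets, space efficiency together with worst-case constant time is due to
Arbitman~\etal~\cite{ANS10}. After~\cite{BE19}, Bercea and Even gave two
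further constructions for $u=\mathrm{poly}(n)$ and $w=\Theta(\log n)$, and
these are the closest alternatives to our proof. The first~\cite{BE20a}
handles random multisets when $\log(u/n)=O(\log\log n)$. The
second~\cite{BE20b} handles arbitrary multisets. It relies on de-amortized
cuckoo hashing~\cite{ANS09} in the dense case and on the dictionary
of~\cite{ANS10} in the sparse case. Both papers also remove the assumption
of free randomness, which we do not attempt.

Closest in spirit is the simple hash table of Bender~\etal~\cite{simple},
which is built from B-trees on bins of polylogarithmic size. It stores sets
of word-sized keys and spends $O(\log\log n)$ extra bits per key, which is
more than Theorem~\ref{thm:dict} allows when $\log(u/n)=O(\log\log n)$.
Smaller redundancy, resizing and other guarantees are obtained by more
elaborate designs~\cite{LYY,iceberg,BFKKL}.

\paragraph{Filters.}
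Carter~\etal~\cite{carter} reduced filters to dictionaries.
Pagh~\etal~\cite{PPR} supported deletions by storing a multiset, and Bercea
and Even~\cite{BE19} observed that random multisets suffice. For small
$\eps$, the filter of~\cite{BE20a} invokes the retrieval structure of
Demaine~\etal~\cite{DMPP}. In various ranges of $\eps$, filters with a
sharper $O(n)$ term follow from the hash table of~\cite{BFKKL} and from the
recent entropy-encoded arrays of Blelloch~\etal~\cite{entropy}.

\subsection{Paper Organization}
Section~\ref{sec:prelim} contains definitions and a tail bound.
Section~\ref{sec:reduce} derives the filter from the dictionary.
Section~\ref{sec:box} describes the two encodings of small multisets, and
Section~\ref{sec:dict} assembles them and proves Theorem~\ref{thm:dict}.

\section{Preliminaries}\label{sec:prelim}
\paragraph{Notation.}
Let $[k]\triangleq\{0,\ldots,k-1\}$ and $\UU=[u]$. Let
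$\rho\triangleq u/n\geq 1$ and $\ell\triangleq\log\rho$. Elements of a
multiset are always counted with multiplicity. Hidden constants depend only
on $c$ and on the constant in $w=\Omega(\log n)$.

\paragraph{Operations.}
The dataset is initially empty, and $\MM_t$ denotes it after $t$ operations.
Its cardinality never exceeds $n$. The operation $\ins(x)$ adds a copy of
$x$, $\del(x)$ removes one, and $\query(x)$ asks whether there is one. If
the dataset is a set, inserting a member has no effect. As in~\cite{BE19},
$\del(x)$ is issued only when $x$ is present.

\begin{definition}[\cite{BE19}]
The dataset is a \emph{random multiset} if each $\MM_t$, given its
cardinality, is distributed as a collection of independent uniform samples
from $\UU$.
\end{definition}

\paragraph{A Tail Bound.}
We need Chernoff's bound for sampling with and without
replacement~\cite{hoeffding}. We include the standard proof.

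\begin{lemma}\label{lem:tail}
Draw at most $n$ uniform samples from $\UU$, with or without replacement.
Let $X$ be the number of samples in a fixed set $A$, where
$n|A|/u\leq\nu$. Then, for all $z,k>0$,
\[
\Pr[X\geq k]\leq e^{z\nu}(1+z)^{-k}\;.
\]
\end{lemma}
\begin{proof}
Let $p\triangleq|A|/u$, and let $X_i$ indicate that the $i$th sample lies in
$A$. In both models, any $r$ given samples all lie in $A$ with probability
at most $p^r$. Expanding $(1+z)^X=\prod_i(1+zX_i)$ gives
$\mathrm{E}[(1+z)^X]\leq(1+zp)^n\leq e^{z\nu}$. Now apply Markov's
inequality.
\end{proof}

\section{Reduction: From the Dictionary to the Filter}\label{sec:reduce}
We recall the reduction of~\cite{carter,PPR,BE19}. As usual, an element is
inserted into the filter only when it is absent and deleted only when it is
present.

\begin{proof}[Proof of Theorem~\ref{thm:filter}]
Let $h$ be a fully random function from the universe of the filter to $[u]$,
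where $u=\lceil n/\eps\rceil$. Perform every operation on $x$ as the same
operation on $h(x)$ in the multiset dictionary of Theorem~\ref{thm:dict}. If
the filter holds the set $\DD_t$, then the dictionary holds the multiset
$h(\DD_t)$, which is random. Members are always accepted. A non-member $x$
is accepted only if $h(x)\in h(\DD_t)$, which has probability at most
$n/u\leq\eps$. Finally, $\log(u/n)\leq\log(1/\eps)+1$.
\end{proof}

\section{Boxes}\label{sec:box}
The parameters of the construction are listed in Table~\ref{tbl:param}. They
are expressed in terms of an integer $m$ that satisfies
$\log n\leq m^5=O(\log n)=O(w)$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|c|c|l|}
\hline
symbol & value & role\\
\hline\hline
$m$ & $\lceil\log^{1/5}n\rceil$ & the expected load of a bin is at most $m^3$\\
$a$ & $2c+2$ & constant that controls the overflow probability\\
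$s$ & $\lfloor m^3\rho\rfloor$ & length of a bin\\
$f$ & $m^3+m^2$ & capacity of a home\\
$K$ & $\lceil am^5/\log m\rceil$ & capacity of a spare\\
$G$ & $m^7$ & number of bins per crate\\
$J$ & $2am^4$ & number of spares per crate\\
\hline
\end{tabular}
\caption{Parameters of the Lending Dictionary.}
\label{tbl:param}
\end{table}

A \emph{key} is a number in $[s]$, written with
$b\triangleq\lceil\log s\rceil=\ell+O(\log m)$ bits. A \emph{box} of
capacity $k$ stores an arbitrary multiset of at most $k$ keys. It reports
its cardinality and supports three operations:
\begin{itemize}
\item $\find(y)$ returns some stored key, and this key is $y$ whenever $y$
is stored. It returns $\bot$ if the box is empty.
\item $\add(y)$ adds a copy of $y$ to a box that is not full.
\item $\remove(y)$ removes a copy of a key $y$ that is known to be stored.
\end{itemize}
A box consists of a fixed-length field called the \emph{index}, which is
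always read and written as a whole, and possibly an array of $b$-bit
\emph{slots}. Both of our implementations are deterministic.

\subsection{The Packed Box}
\begin{claim}\label{claim:packed}
There is a box of capacity $f$ that has no slots and whose index has at most
$f(\ell+3)$ bits.
\end{claim}
\begin{proof}
Since $s\leq f\rho$, the number of multisets of at most $f$ keys is
\[
\binom{s+f}{f}\leq\Big(\frac{e(s+f)}{f}\Big)^f\leq(2e\rho)^f
\leq 2^{f(\ell+3)-1}\;.
\]
The index is the number of the stored multiset in a fixed enumeration.
\end{proof}

\subsection{The Tree Box}
\begin{claim}\label{claim:tree}
For every $k\leq K$, there is a box of capacity $k$ that has $k$ slots and
an index of $k\cdot O(\log m+\ell/m^6)$ bits. The operation $\find(y)$ reads
at most one slot, $\add(y)$ reads that same slot and writes at most one, and
$\remove(y)$ accesses none.
\end{claim}
\begin{proof}
Each distinct stored key occupies one slot. The index is a binary tree with
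one leaf per distinct key, labeled by the slot number and the multiplicity
of that key. Every internal node has two children and is labeled by a bit
position in $[b]$. To \emph{route} a key $y$, start at the root and, at a
node labeled $i$, go left or right according to bit $i$ of $y$. We maintain
the property that every stored key is routed to its own leaf.

On an empty tree, $\find$ returns $\bot$, and $\add$ writes a slot and
creates a single leaf. Otherwise, each operation begins by routing $y$ to a
leaf $v$.
\begin{itemize}
\item $\find(y)$ returns the key in the slot of $v$.
\item $\add(y)$ reads the key $y'$ in the slot of $v$. If $y'=y$, it
increments the multiplicity. Otherwise, it writes $y$ to a slot that no leaf
names and picks a position $i$ at which $y$ and $y'$ differ. It replaces $v$
by a node labeled $i$ whose children are the leaves of $y$ and $y'$, ordered
by their $i$th bits. No stored key other than $y'$ was routed to $v$, so the
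property is preserved.
\item $\remove(y)$ decrements the multiplicity at $v$, which is the leaf of
$y$. If the multiplicity reaches zero, it deletes $v$ and replaces the
parent of $v$, if there is one, by the sibling of $v$. Every remaining key
that visited the parent continued to the sibling, so the property is
preserved.
\end{itemize}
The tree has fewer than $2k$ nodes. We list them in preorder, each with its
label and a bit that tells whether it is a leaf. This takes
$O(\log K+\log b)$ bits per node. Finally, $\log K=O(\log m)$, and the
inequality $\log x\leq x$ gives
$\log b\leq 6\log m+b/m^6=O(\log m+\ell/m^6)$.
\end{proof}

\section{The Lending Dictionary}\label{sec:dict}
\subsection{Structure}
Let $\pi$ be a random permutation of $\UU$. An element $x$ is represented by
the key $\pi(x)\bmod s$ in bin number $\lfloor\pi(x)/s\rfloor$. The bin and
the key together determine $x$. The \emph{load} of a bin is the number of
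elements of the dataset that belong to it, and a bin is \emph{overloaded} if
its load exceeds $f$.

The bins are grouped into crates of $G$ consecutive bins, the last crate
being padded with unused bins. Since $s\geq(m^3-1)\rho$, the number of
crates is
\begin{equation}\label{eq:crates}
\Big\lceil\frac{u}{sG}\Big\rceil\leq\frac{n}{(m^3-1)m^7}+1
=(1+O(1/m))\cdot\frac{n}{m^{10}}\;.
\end{equation}
Each crate consists of the following components, all at fixed addresses.
\begin{enumerate}
\item One \emph{home} per bin. This is a box of capacity $f$. It is a packed
box if $\ell\leq m$ and a tree box otherwise.
\item $J$ \emph{spares}. These are tree boxes of capacity $K$.
\item A \emph{directory} that records, for each spare, either that it is
free or which of the $G$ bins holds it. It takes
$J\lceil\log(G+1)\rceil=O(m^4\log m)$ bits.
\end{enumerate}
Initially, all boxes are empty and all spares are free.

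\subsection{Functionality}
\begin{invariant}\label{inv}
A bin that is not overloaded has all of its keys in its home and holds no
spare. An overloaded bin holds one spare; exactly $f$ of its keys are in its
home, and the spare contains precisely the rest. Free spares are empty.
\end{invariant}

An operation on $x$ computes the bin of $x$ and its key $y$. It then
consults the directory to learn which spare, if any, the bin holds.

A $\query(x)$ calls $\find(y)$ on the home and on the spare, if there is
one. It answers ``yes'' if and only if one of the calls returns $y$.

An $\ins(x)$ adds $y$ to the home if the home is not full. Otherwise, it
adds $y$ to the spare of the bin, first borrowing a free spare if the bin
holds none. The dictionary \emph{overflows} if there is no spare to borrow
or if the spare of the bin is full. When the dataset is a set, the insertion
starts with $\query(x)$ and stops if the answer is ``yes''.

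A $\del(x)$ removes $y$ from the home if the bin holds no spare. Otherwise,
the spare is nonempty, and the deletion takes three steps:
\begin{enumerate}
\item Call $\find(y)$ on the spare, and remove the returned key $y'$ from
the spare.
\item If $y'\neq y$, remove $y$ from the home and add $y'$ to the home.
\item If the spare is now empty, mark it as free.
\end{enumerate}
Step~2 is legal because $y'\neq y$ implies that $y$ is not in the spare, and
hence is in the home. In either case, the bin loses one copy of $y$ and its
home remains full. Thus every operation that does not overflow preserves
Invariant~\ref{inv}, and the invariant implies that queries are answered
correctly.

\subsection{Analysis: Proof of Theorem~\ref{thm:dict}}
\begin{claim}\label{claim:time}
Every operation makes at most $(3+O(1/m))\cdot\ell/w+O(1)$ memory accesses.
\end{claim}
\begin{proof}
We first count slot accesses, using Claim~\ref{claim:tree}. A query makes at
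most two, and so does an insertion into a multiset. An insertion into a set
makes at most three, because the slot read by $\add$ has just been read by
the query. A deletion makes at most three: one for $\find$ and two for
$\add$.

Apart from slots, an operation reads and writes only the directory and at
most two indexes. A packed box is used only if $\ell\leq m$, so its index
has $O(m^4)$ bits. The index of a tree box has at most
$K\cdot O(\log m+\ell/m^6)=O(m^5+\ell/m)$ bits. In total, the operation
transfers $O(1)$ contiguous fields of combined length
$3b+O(m^5+\ell/m)=(3+O(1/m))\,\ell+O(w)$.
\end{proof}

We turn to the probability of an overflow. Fix a time $t$ and condition on
the cardinality of $\MM_t$. Then $\pi(\MM_t)$ is a uniform sample from
$\UU$, with replacement for a random multiset and without replacement for a
set. Since $ns/u\leq m^3$, Lemma~\ref{lem:tail} applies to the total load of
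any $j$ given bins with $\nu=jm^3$.

\begin{claim}\label{claim:load}
A given bin has load at least $K$ at time $t$ with probability at most
$n^{1-a}$.
\end{claim}
\begin{proof}
By Lemma~\ref{lem:tail} with $z=m-1$, the probability is at most
\[
e^{m^4}m^{-K}\leq 2^{2m^4-am^5}\leq 2^{(1-a)m^5}\leq n^{1-a}\;.\qedhere
\]
\end{proof}

\begin{claim}\label{claim:few}
A given crate has at least $J$ overloaded bins at time $t$ with probability
at most $n^{-a}$.
\end{claim}
\begin{proof}
If $J$ given bins are all overloaded, then their total load is at least
$Jf$. Note that
\[
f\ln\Big(1+\frac1m\Big)\geq(m^3+m^2)\Big(\frac1m-\frac1{2m^2}\Big)
=m^2+\frac{m-1}{2}\;.
\]
By Lemma~\ref{lem:tail} with $z=1/m$, this event has probability at most
$e^{Jm^2}(1+1/m)^{-Jf}\leq e^{-J(m-1)/2}$. There are at most $G^J$ ways to
choose the bins. For sufficiently large $m$, the union bound gives
\[
\big(m^7e^{-(m-1)/2}\big)^J\leq 2^{-Jm/2}=2^{-am^5}\leq n^{-a}\;.\qedhere
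\]
\end{proof}

\begin{claim}\label{claim:ovf}
A sequence of at most $n^c$ operations causes an overflow with probability
at most $n^{-c}$.
\end{claim}
\begin{proof}
Suppose that the first overflow occurs at time $t$. Invariant~\ref{inv}
holds just before this insertion, and either some spare is full or all the
spares of some crate are on loan. Hence $\MM_t$ has a bin of load at least
$K$ or a crate with at least $J$ overloaded bins. By~\eqref{eq:crates},
there are at most $n$ bins and crates altogether. Summing the bounds of
Claims~\ref{claim:load} and~\ref{claim:few} over them and over $t$ gives
$n^c\cdot n\cdot n^{1-a}=n^{-c}$.
\end{proof}

\begin{claim}\label{claim:space}
The dictionary occupies at most $(1+O(\frac{\log m}{m}))\cdot n(\ell+3)$
bits.
\end{claim}
\begin{proof}
If $\ell\leq m$, then a home takes at most $f(\ell+3)$ bits by
Claim~\ref{claim:packed}. If $\ell>m$, then by Claim~\ref{claim:tree} it
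takes $f\cdot(\ell+O(\log m+\ell/m^6))=(1+O(\frac{\log m}{m}))f\ell$ bits.
Since $Gf=(1+1/m)m^{10}$, the homes of a crate take at most
$(1+O(\frac{\log m}{m}))\,m^{10}(\ell+3)$ bits.

A spare takes $K\cdot O(\ell+\log m)=O(m^5(\ell+1))$ bits. The $J$ spares
and the directory therefore take $O(m^9(\ell+1))$ bits, which is absorbed by
the error term above. Multiplying by the number of crates
in~\eqref{eq:crates} proves the claim.
\end{proof}

\noindent
Claims~\ref{claim:ovf}, \ref{claim:time} and~\ref{claim:space} are parts
(1), (2) and~(3) of Theorem~\ref{thm:dict}, respectively.\hfill$\square$

\appendix
\section{Counting Instructions}\label{app:time}
Theorem~\ref{thm:dict}, like its counterpart in~\cite{BE19}, counts memory
accesses only, and its proof does not use this appendix. We note here that,
with precomputed tables of $n^{1/2+o(1)}$ bits, an operation takes
$O(1+\ell/\log n)$ instructions on a word RAM whose addresses fit in $O(1)$
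words. This is constant time whenever $u=\mathrm{poly}(n)$.

The bin and the key are obtained from $\pi(x)$ within this bound by long
division, since the quotient has $O(\log n)$ bits. A directory or a packed
box, together with the argument of an operation on it, has $o(\log n)$ bits,
so such an operation is a single table lookup. Two keys are compared, and a
position at which they differ is found, by cutting them into
$O(1+\ell/\log n)$ pieces of at most $\frac14\log n$ bits.

It remains to handle the index of a tree box. If $\ell\geq\log^2n$, process
it node by node in $O(K)=O(\ell/\log n)$ steps. Otherwise, each label has
$O(\log\log n)$ bits and the whole index has $O(\log n)$ bits. Store the
shape of the tree, the bit positions and the leaf labels as three separate
arrays in preorder. Append the cardinality and a bitmap of the occupied
slots, which costs $O(k)$ bits. To route a key, cut the array of positions
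into $O(1)$ groups of at most $\frac14\log n$ bits. One lookup, addressed by
a group, a piece of the key and the offset of that piece, returns the
outcomes of those tests in the group that fall in the piece. The shape and
all the outcomes together have $O(K)=o(\log n)$ bits. Hence $O(1)$ further
lookups give the leaf that is reached, its parent, and the shape after an
update, and a lookup on the bitmap gives a free slot. An update inserts,
deletes or changes $O(1)$ entries of the label arrays, which takes $O(1)$
shifts and masks.

\end{document}
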